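\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cs}{c_\text{s}}
\newcommand{\vw}{v_\text{w}}
\newcommand{\nb}{n_\text{b}}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bk}{\mathbf k}

\begin{document}

\title{Thermal feedback on bubble nucleation and the gravitational wave power of slow deflagrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deflagrations heat the plasma, suppress bubble nucleation, and so increase the mean bubble spacing by a factor $\Lambda$. The effect on gravitational waves has so far been estimated by rescaling this one length. We derive the sound and gravitational wave spectra themselves, at leading order in the transition strength and wall speed, with the sound acting back on both nucleation and growth. When suppression is strong, the variance of the bubble number is $\cS\simeq11.1$ times the Poisson value. At constant wall speed the acoustic energy is then $(\cS+1)/2$ times that of simultaneous nucleation, and twice that of unsuppressed nucleation. The usual amplitude formula gives an enhancement of $2.3\Lambda$ instead of $\Lambda$, about 40 times the result for simultaneous nucleation. We also obtain the high-frequency tail in closed form for walls that slow down, and a lower bound on $\cS$ valid at any wall speed.
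\end{abstract}
\maketitle

\section{Introduction}

A first-order phase transition in the early Universe fills the plasma with sound waves, which radiate gravitational waves long after the bubbles have merged \cite{HHRW,LISA}. The signal is usually described by the transition strength $\alpha$, the transition rate $\beta$, the wall speed $\vw$ and the mean bubble spacing $R_*$.

A deflagration heats the metastable phase ahead of it and inhibits nucleation there \cite{MR}. Al Ajmi and Hindmarsh \cite{AH} calculated the resulting increase $\Lambda$ in $R_*$, which is greatest for slow walls. Keeping the kinetic energy and the spectral shape fixed, they inferred that the gravitational wave power of a long-lived source grows by the factor $\Lambda$. They left two matters open. They expected, without calculating it, that the spectrum would move from the form for exponential nucleation to that for simultaneous nucleation. They also neglected the slowing of the walls in the heated plasma.

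Other work treats parts of the problem. Models with homogeneous reheating give the mean history of the transition \cite{Heckler,MegRam}, but not the fluctuations that make sound. Jinno et al.\ \cite{JKRV} studied nucleation in temperature fluctuations of external origin. The slowing of walls has been seen in simulations \cite{CHW} and analysed with steady-state solutions \cite{Bhusal}. Sound shell calculations add up the power of individual bubbles \cite{HH,RPC,CMPR}. The correlations between nucleation sites found in Refs.~\cite{Pirvu,DeLuca} come from the statistics of the scalar field, not from heating. We know of no calculation of the spectrum in which the sound made by the bubbles acts back on them.

In this paper we give such a calculation, at leading order in $\alpha$ and $\vw$, including overlapping fluid shells and bubble collisions. The general result is Eq.~(\ref{e:general}). For strong suppression it reduces to Eq.~(\ref{e:main}), which is not the spectrum of simultaneous nucleation. The bubbles do appear almost simultaneously, but their number density fluctuates far more than that of independent points, and these fluctuations dominate the sound.

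\section{Converted fraction: standard calculation}

We neglect cosmic expansion during the transition, apart from the cooling that drives it. Let $\chi(\mathbf x,t)$ be 1 in the stable phase and 0 elsewhere, and write $F=\langle\chi\rangle=1-h$.

Suppose first that the nucleation rate per unit volume $\lambda(t)$ and the wall speed $v(t)$ are prescribed. A bubble born at time $s$ has radius $R(t,s)=\int_s^t v\,dt'$. Then $h=e^{-I}$ \cite{GW,Enqvist}, where
\begin{equation}\label{e:I}
I(t)=\int_{-\infty}^t ds\,\lambda(s)\frac{4\pi}{3}R^3(t,s).
\end{equation}
We also need the wall area per unit volume with overlaps ignored, $\Sigma=\dot I/v$. For $\lambda\propto e^{\beta t}$ and $v=\vw$, the final bubble density is $\nb^{(0)}=\beta^3/8\pi\vw^3$.

Two points a distance $r$ apart are both metastable, at times $t$ and $t'$ respectively, with probability $e^{-U}$ \cite{Sekimoto}. Here $U=\int ds\,\lambda(s)V_\cup$, and $V_\cup$ is the volume of the union of the balls of radii $R(t,s)$ and $R(t',s)$ around the two points. On scales larger than the bubbles, the fluctuation of $\chi$ is therefore spatially white, with covariance
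\begin{equation}\label{e:Z}
Z(t,t')=\int d^3r\,\big[e^{-U}-h(t)h(t')\big].
\end{equation}
We show in Appendix~\ref{a:mom} that, at fixed $t+t'$, the first non-analytic term in $d=t-t'$ is
\begin{equation}\label{e:cusp}
Z\supset-\frac{\pi}{15}\,h\Sigma^2v^5|d|^5 .
\end{equation}

\section{Hydrodynamics of many deflagrations}

We use the bag equation of state, $e=3p+4\theta(1-\chi)$, with $\cs^2=1/3$ and $\alpha=4\theta/3w$. Here $e$, $p$ and $w$ are the energy density, pressure and enthalpy density, and $\theta$ is the bag constant. As in Ref.~\cite{Higgsless}, the walls drive the fluid through $\chi$.

Define $\psi=\delta p/\alpha w$. In the metastable phase $\delta T/T=\alpha\psi$, and everywhere $\delta e=3\alpha w(\psi-\chi)$. To first order in $\alpha$, the conservation laws for the fluid velocity $\mathbf u$ are $\partial_t e+w\nabla\cdot\mathbf u=0$ and $\partial_t\mathbf u=-\alpha\nabla\psi$. Hence
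\begin{equation}\label{e:wave}
(\partial_t^2-\cs^2\nabla^2)\psi=\partial_t^2\chi .
\end{equation}
For one slow bubble this gives $\psi=6\vw^3(t/r-\sqrt3)$ between the wall and the sound front, in agreement with Ref.~\cite{AH}.

The spatial mean of Eq.~(\ref{e:wave}) gives $\langle\psi\rangle=F$. For a Fourier mode with $\omega=\cs k\neq0$,
\begin{equation}\label{e:psi}
\psi_\bk(t)=\chi_\bk(t)-\omega\int_{-\infty}^t ds\,\sin[\omega(t-s)]\,\chi_\bk(s).
\end{equation}
After the transition $\chi_\bk=0$, and a free wave remains. Let $C(\omega)$ be the spectral density of $\int dt\,e^{i\omega t}\chi_\bk(t)$ at $\omega=\cs k$. Averaged over an oscillation, $\psi$ has spectral density $\omega^2C/2$, and the velocity has
\begin{equation}\label{e:Pu}
P_u(k)=\tfrac12\alpha^2k^2C(\cs k).
\end{equation}
We define the moments
\begin{equation}
m_j=\frac{1}{8\pi\vw^3}\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\omega^jC(\omega).
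\end{equation}
The kinetic energy fraction $K=w\langle u^2\rangle/e$ and the flow length $L$, defined as the root mean square of $1/k$ weighted by energy, are then
\begin{equation}\label{e:KL}
K=8\alpha^2\ep^3m_4,\qquad L=\cs\sqrt{m_2/m_4},
\end{equation}
where $\ep=\vw/\cs$. This $K$ counts only the sound left at the end. It excludes the incompressible near field, which dominates the kinetic energy around a single slow bubble.

\section{Nucleation and growth in the sound field}

Cooling and heating combine into a local supercooling variable, which sets the rate and the wall speed:
\begin{equation}\label{e:model}
\vt=\beta t-f\psi,\qquad \lambda=\lambda_0e^{\vt},\qquad v=v(\vt).
\end{equation}
Here $f=\alpha\beta/H$, with $H$ the Hubble rate, and $v(0)=\vw$. This $f$ is the slow-wall limit of the volume factor $f$ of Ref.~\cite{AH}, where $v$ was taken constant. If instead the speed is proportional to $T_\text{c}-T$, then
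\begin{equation}\label{e:gamma}
v=\vw(1+\gamma\vt/f),\qquad \gamma=\frac{\alpha T_\text{n}}{T_\text{c}-T_\text{n}},
\end{equation}
where $T_\text{c}$ and $T_\text{n}$ are the critical and nucleation temperatures.

\subsection*{Small wall speed limit}

We take $\ep\to0$ at fixed $f$. The number of bubbles in acoustic contact grows as $\ep^{-3}$, so this is a system-size expansion in the sense of Ref.~\cite{vK}.

Measure times in units of $1/\beta$ and lengths in units of $\cs/\beta$. Bubbles have size $O(\ep)$, so $Z=O(\ep^3)$. By Eqs.~(\ref{e:cusp}) and (\ref{e:wave}), the spectral density of $\psi$ is $O(\ep^3k^{-4})$ for $k\gg1$. The total variance of $\psi$ is thus $O(\ep^3)$, while its variance within a region of size $a\ll1$ is only $O(\ep^3a)$.

Now divide space into cells with $\ep\ll a\ll1$. Each contains many bubbles, and its temperature is uniform and set from outside, up to a relative error $O(a^{1/2})$ in the fluctuation. Each cell therefore obeys Sec.~II with its local $\vt$. Its converted fraction is given by Eq.~(\ref{e:I}) plus a noise $\zeta$, whose covariance is $Z$ up to relative corrections of order $\delta\psi=O(\ep^{3/2})$. The terms quadratic in $\delta\psi$ are smaller than the linear ones by the same factor.

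At zeroth order, we obtain Eq.~(\ref{e:I}) with $\lambda$ and $v$ evaluated at
\begin{equation}\label{e:mean}
\bar\vt=\beta t-fF(t).
\end{equation}
This is the homogeneous reheating model \cite{Heckler,MegRam}, with $\nb=\int h\lambda\,dt$.

At the next order, we vary Eq.~(\ref{e:I}) using $\delta\lambda=-f\lambda\psi_\bk$ and $\delta v=-fv'\psi_\bk$, where $v'=dv/d\vt$. This gives
\begin{equation}\label{e:lang}
\chi_\bk(t)=\zeta_\bk(t)-\int_{-\infty}^t ds\,M(t,s)\psi_\bk(s),
\end{equation}
with
\begin{align}
M(t,s)=fh(t)\Big[&\lambda(s)\frac{4\pi}{3}R^3(t,s)\nonumber\\
&+v'(s)\int_{-\infty}^s\! ds'\lambda(s')4\pi R^2(t,s')\Big].
\end{align}
The first term is the effect of sound on nucleation and the second its effect on growth.

Equations (\ref{e:psi}) and (\ref{e:lang}) form a closed system. To solve it, define $A_\omega$ by the adjoint equations
\begin{align}
A_\omega(t)&=e^{i\omega t}-B(t)+\omega\int_t^\infty\! ds\,\sin[\omega(s-t)]B(s),\nonumber\\
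B(s)&=\int_s^\infty dt\,A_\omega(t)M(t,s).\label{e:adj}
\end{align}
These are Volterra equations, integrated backwards from late times, where $M$ vanishes with $h$. Multiplying Eq.~(\ref{e:lang}) by $A_\omega$ and integrating shows that $\int e^{i\omega t}\chi_\bk\,dt=\int A_\omega\zeta_\bk\,dt$. Therefore
\begin{equation}\label{e:general}
C(\omega)=\int dt\,dt'\,A_\omega(t)A_\omega^*(t')\,Z(t,t').
\end{equation}
This gives the sound spectrum for any $f$ and any wall law, with no adjustable input. Without feedback, $A_\omega=e^{i\omega t}$.

\subsection*{High frequency limit}

For $\omega\gg\beta$, inserting Eq.~(\ref{e:lang}) into Eq.~(\ref{e:wave}) gives
\begin{equation}
\ddot\psi_\bk+\mu\dot\psi_\bk+\omega^2\psi_\bk=\ddot\zeta_\bk,\qquad \mu=M(t,t)=fv'h\Sigma .
\end{equation}
The omitted terms are of order $\beta^2\psi_\bk$ and do not affect the leading amplitude. The walls thus absorb sound energy at the rate $\mu$.

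The Fourier transform of $|d|^5$ is $-240/\omega^6$. By Eq.~(\ref{e:cusp}), the source therefore adds $16\pi h\Sigma^2v^5/\omega^6$ to $C$ per unit time. Including the later absorption, $C\to D/\omega^6$ with
\begin{equation}\label{e:D}
D=16\pi\int dt\,h\Sigma^2v^5\exp\Big(-\int_t^\infty\!\mu\,ds\Big).
\end{equation}
This holds for $\beta\ll\omega\ll\beta/\ep$. Without feedback, $D=16\pi\vw^3\beta$.

\section{Distance between bubbles and its fluctuations}

We now take $f\gg1$ at fixed $\gamma<1$. The number of bubbles in acoustic contact during nucleation becomes $O(1/f\ep^3)$, so we require $f\ep^3\ll1$.

Nucleation ends while $F=O(1/f)$, and during it we may put $F=I$ and $v=\vw$. Set $\beta=1$ and choose the origin of time so that $8\pi\vw^3f\lambda_0=1$. Differentiating Eq.~(\ref{e:I}) four times, we find that $y=-\bar\vt$ obeys
\begin{equation}\label{e:y}
y''''=e^{-y}\equiv\rho,
\end{equation}
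with $y+t\simeq e^t$ at early times. Writing $N=\int\rho\,dt$, we have $\nb=\nb^{(0)}N/f$, so that
\begin{equation}
\Lambda=(f/N)^{1/3}.
\end{equation}
Since $y+t<e^t$, we have $N>1$. Appendix~\ref{a:S} gives $N\simeq1.13$. For comparison, the analytic approximation of Ref.~\cite{AH} tends to $\Lambda=(2f)^{1/3}$.

Equation (\ref{e:y}) has the first integral $y'y'''-\frac12y''^2+\rho=0$. Let $\bar t$ and $\sigma^2$ be the mean and variance of the nucleation times. At late times $y'''=N$, $y''=N(t-\bar t)$ and $y'=\frac12N[(t-\bar t)^2+\sigma^2]-1$. Substitution gives
\begin{equation}\label{e:sigma}
\sigma^2=2/N .
\end{equation}

\subsection*{Variance of the bubble number}

Consider modes with $\omega\ll\beta$, for which Eq.~(\ref{e:psi}) gives $\psi_\bk=\chi_\bk$ during nucleation. Overlaps are rare at this stage, and $\zeta$ comes only from the shot noise $\eta(t)$ in the nucleation rate. Equation (\ref{e:lang}) becomes
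\begin{equation}\label{e:drho}
\delta\rho(t)=\eta(t)-\rho(t)\int_{-\infty}^t ds\,\frac{(t-s)^3}{6}\delta\rho(s).
\end{equation}
Define $G$ by
\begin{equation}
G(t)=1-\int_t^\infty ds\,\frac{(s-t)^3}{6}\rho(s)G(s).
\end{equation}
Multiplying Eq.~(\ref{e:drho}) by $G$ and integrating gives $\delta N=\int G\eta\,dt$. So $G(t)$ is the net change in the final number of bubbles caused by one extra bubble at time $t$. The noise is Poissonian, with variance proportional to $\rho$. The ratio of the variance of the bubble number to its mean is therefore
\begin{equation}\label{e:S}
\cS=\frac1N\int dt\,\rho\,G^2 .
\end{equation}

We can find $G$ by quadrature. It obeys $G''''=-\rho G$, with $G\to1$ at late times. Equation (\ref{e:y}) is invariant under time translations and under $y(t)\to y(bt)-4\ln b$. Hence $g=y'$ and $tg-4$ solve the same linear equation as $G$. For any solution $\phi$, the combination $G\phi'''-G'\phi''+G''\phi'-G'''\phi$ is constant. Evaluating it at late times for these two solutions gives
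\begin{align}
\rho G-g''G'+g'G''-gG'''&=0,\label{e:c1}\\
3g''G-2g'G'+gG''+4G'''&=3N .\label{e:c2}
\end{align}
Eliminating $G'''$ leaves
\begin{equation}
WG''-W'G'+(3gg''+4\rho)G=3Ng,
\end{equation}
where $W=g^2+4g'>0$. The homogeneous solutions are $g$ and $tg-4$, and their Wronskian is $W$. Both grow at late times, so variation of parameters gives the unique bounded choice there,
\begin{align}
G(t)=3N\int_t^\infty\! ds\,\frac{g(s)}{W^2(s)}\big[&(s-t)g(s)g(t)\nonumber\\
&+4g(s)-4g(t)\big].\label{e:G}
\end{align}
The evaluation in Appendix~\ref{a:S} yields
\begin{equation}\label{e:Sval}
\cS\simeq11.1 .
\end{equation}

That $\cS$ is large can be seen without numerical work. At early times $g\to-1$, and Eqs.~(\ref{e:c1}) and (\ref{e:c2}) give $G'''\to0$ and $G''\to-3N$. Integrating $G''''=-\rho G$, we obtain
\begin{equation}\label{e:sum}
\int\rho G\,dt=0,\qquad\int t\rho G\,dt=3N .
\end{equation}
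The Cauchy--Schwarz inequality and Eq.~(\ref{e:sigma}) then imply
\begin{equation}\label{e:Sbound}
\cS\ge9/\sigma^2=9N/2>9/2 .
\end{equation}
The reason is that $G\simeq-3Nt^2/2$ at early times. A rare early bubble prevents the birth of many others, and so it lowers the local density substantially.

\subsection*{A bound for any wall speed}

The first inequality in Eq.~(\ref{e:Sbound}) does not depend on our expansion. Take a periodic box of side $\ell$ in which the rate, given the earlier bubbles, is $\lambda=\lambda_0e^{\beta t}\Psi(\mathbf x,t)$. Assume only that the rule determining $\Psi$ is invariant under translations and under a common rescaling of space and time. This covers the self-similar shells of Ref.~\cite{AH}, at any $\alpha$ and $\vw$, with any scale-free treatment of their overlaps.

We vary $\beta$ in the exponential with that rule held fixed. A change in $\lambda_0$ only shifts time. The mean $\mathcal N$ of the final bubble number $N_\text{b}$ therefore depends on $\beta\ell$ alone, and $\beta\partial_\beta\mathcal N=\ell\partial_\ell\mathcal N$.

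Put the origin of time at the mean nucleation time. The logarithm of the probability density of a history is $\sum_i\ln\lambda(\mathbf x_i,t_i)-\int\lambda\,d^4x$ \cite{DVJ}. Its $\beta$ derivative is
\begin{equation}
\Xi=\sum_it_i-\int t\lambda\,d^4x .
\end{equation}
This is a sum of martingale increments, with zero mean and variance $\langle\sum_it_i^2\rangle=\mathcal N\sigma^2$. Since $\partial_\beta\mathcal N=\text{Cov}(N_\text{b},\Xi)$, the Cram\'er--Rao argument gives
\begin{equation}\label{e:CR}
\cS=\frac{\text{Var}\,N_\text{b}}{\mathcal N}\ge\frac{(\partial\ln\mathcal N/\partial\ln\ell)^2}{\beta^2\sigma^2}\to\frac{9}{\beta^2\sigma^2},
\end{equation}
where the last step uses $\mathcal N\propto\ell^3$ in a large box.

For example, suppose nucleation is forbidden everywhere inside the shocks. The nucleation times then have a density of the form $\exp(\beta t-e^{\beta t})$, for which $\beta^2\sigma^2=\pi^2/6$. Hence $\cS\ge54/\pi^2\simeq5.5$, so this opposite limit is also far from Poissonian.

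\section{Gravitational wave power}

For Gaussian sound lasting a time $\tau_\text{v}$, the gravitational wave spectrum is given by Eqs.~(3.47) and (3.48) of Ref.~\cite{HH}. Our sound field is Gaussian at leading order, because each wavelength contains many bubbles. Inserting Eq.~(\ref{e:Pu}) gives
\begin{align}
\mathcal P_\text{gw}(k)\propto\alpha^4\tau_\text{v}k^2\int_{q_-}^{q_+}\!dq\,&(q-q_+)^2(q-q_-)^2\nonumber\\
&\times q\tilde q\,C(\cs q)C(\cs\tilde q).\label{e:gw}
\end{align}
Here $q_\pm=k(1\pm\cs)/2\cs$ and $\tilde q=k/\cs-q$, and the omitted constant depends only on $H$ and $\cs$. The formula applies around and above the peak; the far infrared needs other terms \cite{RPC}. The enhancement $E_\text{gw}(k)$ is the ratio of Eq.~(\ref{e:gw}), with $C$ from Eq.~(\ref{e:general}), to its value without feedback.

\subsection*{Strong suppression}

Take $f\gg1$ and constant wall speed. The bubbles appear within a time of order $1/\beta$ and merge after a much longer time $\tau=6^{1/3}\Lambda/\beta$. While they merge, $I=x\equiv(t/\tau)^3$. The sound has $\omega\sim1/\tau\ll\beta$, as assumed in Eq.~(\ref{e:drho}).

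Adding a bubble at time $s$ changes the mean converted volume by $h(t)\,4\pi R^3(t,s)/3$. This is independent of $s$, up to relative corrections $O(1/\Lambda)$. It follows that
\begin{equation}
\zeta=xe^{-x}\frac1N\int\eta\,dt+\zeta_\perp,
\end{equation}
where $\zeta_\perp$ is uncorrelated with $\eta$. The feedback term in Eq.~(\ref{e:lang}) adds $xe^{-x}N^{-1}\int(\delta\rho-\eta)\,dt$. Thus
\begin{equation}
\chi_\bk=xe^{-x}\,\delta N/N+\zeta_\perp .
\end{equation}
The two terms are uncorrelated, because $\delta N$ is linear in $\eta$. The first has covariance $\cS\,xx'e^{-x-x'}/\nb$. Simultaneous nucleation at independent points gives the same expression with $\cS=1$. Calling its spectrum $C_\text{sim}$, we arrive at
\begin{equation}\label{e:main}
C(\omega)=C_\text{sim}(\omega)+(\cS-1)\frac{\tau^2}{\nb}\left|\int_0^\infty\! dz\,z^3e^{-z^3+i\omega\tau z}\right|^2 .
\end{equation}
The kernel in Eq.~(\ref{e:gw}) is positive and $\cS>9/2$. The gravitational wave power therefore exceeds that of simultaneous nucleation with the same $R_*$ at every wavenumber.

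The moments, calculated in Appendix~\ref{a:mom}, are
\begin{align}
m_4&=\tfrac74+\tfrac78(\cS-1)=\tfrac78(\cS+1),\label{e:m4}\\
m_2&=\tau^2\,\Gamma(\tfrac53)\Big[\tfrac53\,2^{1/3}-2+\tfrac{1}{18}2^{1/3}(\cS-1)\Big].\label{e:m2}
\end{align}
Without feedback they are $m_4=5.42$ and $m_2=3.38/\beta^2$. Using Eq.~(\ref{e:Sval}), with subscript 0 denoting no feedback,
\begin{equation}
\frac{K}{K_\text{sim}}=\frac{\cS+1}{2}\simeq6,\quad \frac{K}{K_0}\simeq1.95,\quad\frac{L}{L_0}\simeq0.60\,\Lambda .
\end{equation}

The integral of Eq.~(\ref{e:gw}) over $\ln k$ equals $K^2L\tau_\text{v}$ times a number fixed by the shape of $C$. If that shape factor is held fixed, as in Ref.~\cite{AH}, the enhancement for a source lasting a Hubble time is
\begin{equation}\label{e:E}
E_\text{gw}\simeq2.3\,\Lambda\simeq2.2\,(\alpha\beta/H)^{1/3}.
\end{equation}
This is about 40 times the value for simultaneous nucleation (Table~\ref{t:cmp}). If shocks limit the lifetime to $\tau_\text{v}\propto L/\sqrt K$, the same estimate gives $1.0\,\Lambda^2$. It then agrees with the rescaling of Ref.~\cite{AH}, because the changes in $K$ and $L/\Lambda$ happen to compensate.

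\begin{table}
\caption{\label{t:cmp}Constant wall speed and $\Lambda\gg1$. The last two columns are relative to no suppression; the last is the gravitational wave power in the high-frequency tail.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $m_4$ & $\beta L/\cs$ & $K^2L$ & tail\\ \hline
No suppression & 5.42 & 0.79 & 1 & 1\\
Rescaling of $R_*$ & 5.42 & $0.79\Lambda$ & $\Lambda$ & $\Lambda^{-2}$\\
Simultaneous & 1.75 & $0.41\Lambda$ & $0.054\Lambda$ & $2.2\Lambda^{-2}$\\
Eq.~(\ref{e:main}) & 10.6 & $0.48\Lambda$ & $2.3\Lambda$ & $2.2\Lambda^{-2}$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection*{Walls that slow down}

At high frequency Eq.~(\ref{e:gw}) gives $\mathcal P_\text{gw}\propto D^2k^{-3}$, and no shape factor is needed. For the wall law (\ref{e:gamma}) with $f\gg1$ and $\gamma<1$, we have $v=\vw(1-\gamma F)$ during the merger. Then $\mu\,dt=\gamma\,dF/(1-\gamma F)$, and the absorption factor in Eq.~(\ref{e:D}) is $(1-\gamma)/(1-\gamma F)$.

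Using $x=I$ as the integration variable, with $\Sigma=3x^{2/3}/\vw\tau$, we find
\begin{equation}
D=\frac{48\pi\vw^3}{\tau}(1-\gamma)\int_0^\infty\! dx\,x^{2/3}e^{-x}(1-\gamma+\gamma e^{-x})^3 .
\end{equation}
At fixed $\tau_\text{v}$, the tail is therefore multiplied by
\begin{equation}\label{e:tail}
E_\text{gw}(k)\to\left[\frac{3\Gamma(5/3)}{6^{1/3}\Lambda}\sum_{j=0}^3\binom3j\frac{(1-\gamma)^{4-j}\gamma^j}{(j+1)^{5/3}}\right]^2 .
\end{equation}
This is $2.2/\Lambda^2$ at constant speed. At $\gamma=1/2$ it is smaller by a further factor of 40.

\section{Conclusions}

We have replaced the rescaling of the bubble spacing by a calculation of the sound and gravitational wave spectra of slow deflagrations with thermal feedback. Strong suppression does not lead to the spectrum of simultaneous nucleation. The bubble density has a variance about 11 times the Poisson value, which raises the acoustic energy sixfold. A simulation that imitates reheating by placing bubbles at independent points at one instant will miss this contribution. We have also shown that walls which respond to the temperature absorb sound, and calculated the resulting loss of high-frequency power.

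The results have the following limitations. Equation (\ref{e:general}) is the leading term of an expansion in $\alpha$ and $\vw$, derived by power counting, for walls that do not corrugate. Of our results, only the bound (\ref{e:CR}) extends to fast walls and strong transitions. Equations (\ref{e:main}) and (\ref{e:tail}) also need $1\ll f\ll\ep^{-3}$. Their $O(1/\Lambda)$ corrections may be sizeable, since $\cS$ is dominated by bubbles born about $5/\beta$ before the peak of nucleation. Constant wall speed requires $\gamma\ll1$, which in the thin-wall approximation means $f$ well below twice the bubble action. At moderate $f$ one should therefore solve Eq.~(\ref{e:adj}) directly. Finally, we have not evaluated the quadrature for the shape factor in Eq.~(\ref{e:gw}), so the coefficient in Eq.~(\ref{e:E}) is that of $K^2L$.

\appendix

\section{Detailed calculation of the moments}\label{a:mom}

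Two balls of radii $R\pm\Delta/2$, at separation $\Delta<r<2R$, have union
\begin{equation}\label{e:union}
V_\cup=\frac{4\pi}{3}\Big[R^3+\frac{3R\Delta^2}{4}+\frac{3R^2(r^2+\Delta^2)}{4r}+\frac{3r\Delta^2-r^3}{16}\Big].
\end{equation}
For $r<\Delta$ the union is the larger ball. In Eq.~(\ref{e:Z}), $\Delta=v|d|+O(|d|^3)$ for all bubbles born before both times.

Let $U_\text{e}$ be the expression for $U$ at $r>\Delta$, continued to $r<\Delta$. To second order in $r$ and $\Delta$, in the region $r<\Delta$,
\begin{align}
U_\text{e}&=I+\Sigma\,\frac{r^2+\Delta^2}{4r}+\frac{\Sigma'\Delta^2}{8},\nonumber\\
U&=I+\frac{\Sigma\Delta}{2}+\frac{\Sigma'\Delta^2}{8},
\end{align}
where $\Sigma'=\dot\Sigma/v$. Hence
\begin{equation}\label{e:inner}
\int_{r<\Delta}\! d^3r\,(e^{-U}-e^{-U_\text{e}})=4\pi h\Big[\frac{\Sigma\Delta^4}{48}-\frac{\Sigma^2\Delta^5}{60}\Big],
\end{equation}
up to $O(\Delta^6\ln\Delta)$. The remaining integral, with $U_\text{e}$ at all $r$, can be expanded under the integral sign in powers of $\Delta^2$ through $\Delta^4$, with an error of the same order. This proves Eq.~(\ref{e:cusp}).

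When the rate is prescribed, $C$ is the Fourier transform of
\begin{equation}
\Phi(d)=\int dt\,Z(t+d/2,t-d/2).
\end{equation}
With $\vw=1$, we have $m_2=-\Phi''(0)/8\pi$ and $m_4=\Phi''''(0)/8\pi$. Since $\int h\Sigma\,dt=1$, Eq.~(\ref{e:inner}) contributes $1/4$ to $m_4$. We call the part of $\Phi$ calculated with $U_\text{e}$ the outer part, $\Phi_\text{e}$.

\emph{Exponential nucleation.} With $\beta=1$ and $I=e^t$, integrating Eq.~(\ref{e:union}) gives \cite{JT}
\begin{equation}
U_\text{e}=e^t\Big[2\cosh\frac d2-\frac{r^2+4r-d^2}{4r}e^{-r/2}\Big].
\end{equation}
The time integral is of Frullani type, and
\begin{equation}
\Phi_\text{e}=-4\pi\int_0^\infty\! dr\,r^2\ln\Big[1-\frac{(r^2+4r-d^2)e^{-r/2}}{8r\cosh(d/2)}\Big].
\end{equation}
Expanding in $d$, with $Q=2-(1+r/4)e^{-r/2}$,
\begin{align}
m_2&=\frac18\int_0^\infty\! dr\Big[\frac{2r(r+e^{-r/2})}{Q}-r^2\Big],\\
m_4&=\frac14+\frac1{16}\int_0^\infty\! dr\Big[\frac{6(r+e^{-r/2})^2}{Q^2}-\frac{r^2}{Q}-r^2\Big].
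\end{align}
Term by term in powers of $e^{-r/2}$, the first integral is $24+2.375+0.483+0.130+\dots=27.05$. The second is $62+12.5+4.54+1.96+0.90+\dots=82.7$. Thus $m_2=3.38$ and $m_4=5.42$.

\emph{Simultaneous nucleation.} Set $\tau=1$, so that $\nb=3/4\pi$, and put $r=2ts$ with $0<s<1$. Then
\begin{equation}
U_\text{e}=t^3\kappa+\frac{3t(1+s)^2}{8s}d^2,\qquad \kappa=\tfrac12(2-s)(1+s)^2 .
\end{equation}
The subtracted term in Eq.~(\ref{e:Z}) is $\exp(-2t^3-3td^2/2)$, and $d^3r=32\pi t^3s^2ds$. After integration over $t$, the coefficient of $d^4$ in $\Phi_\text{e}$ is
\begin{equation}
3\pi\int_0^1ds\Big[\frac1{(2-s)^2}-s^2\Big]=\frac\pi2 .
\end{equation}
Hence $m_4=3/2+1/4=7/4$. The coefficient of $d^2$ gives
\begin{equation}
m_2=\Gamma(\tfrac53)\Big[\int_0^1\! ds\,\frac{s(1+s)^2}{\kappa^{5/3}}-\frac{2^{1/3}}{3}\Big].
\end{equation}
The substitution $z=(1+s)/(2-s)$ shows that the integral equals $2(2^{1/3}-1)$.

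\emph{Density fluctuations.} By Parseval's theorem, the second term of Eq.~(\ref{e:main}) adds the following amounts to $m_2$ and $m_4$, per unit of $\cS-1$:
\begin{align}
\frac16\int_0^\infty\! dt\,[(t^3e^{-t^3})']^2&=\frac{2^{1/3}}{18}\Gamma(\tfrac53),\\
\frac16\int_0^\infty\! dt\,[(t^3e^{-t^3})'']^2&=\frac78 .
\end{align}
This completes Eqs.~(\ref{e:m4}) and (\ref{e:m2}).

\section{Detailed calculation of $\cS$}\label{a:S}

Write $y+t=\sum_{m\ge1}a_me^{mt}$ and $\rho=\sum_{m\ge0}b_me^{(m+1)t}$, with $b_0=1$. Equation (\ref{e:y}) gives
\begin{equation}
a_{m+1}=\frac{b_m}{(m+1)^4},\qquad mb_m=-\sum_{j=1}^mja_jb_{m-j}.
\end{equation}
The first $a_m$ are $1$, $-1/16$, $1/144$, $-9.223\times10^{-4}$, $1.324\times10^{-4}$ and $-1.980\times10^{-5}$.

We use the series for $t\le1$. At later times $\rho$ falls rapidly, and we integrate $y'''=N-\int_t^\infty\rho\,ds$. Evaluating Eq.~(\ref{e:G}) by hand, with a fourth-order rule of step $1/2$, gives Table~\ref{t:G}. For $t\le-8$,
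\begin{equation}
\rho\simeq e^t,\qquad G\simeq-3N\big[\tfrac12(t+2.25)^2+1.68\big].
\end{equation}

The integrands are smooth and decay rapidly, so we sum them over integer $t$. This gives $N=1.13$ and $\int\rho G^2dt=12.5$, and hence $\cS=11.1$. As a check, the same sums give $\int\rho G\,dt=0.00$ and $\int t\rho G\,dt=3.38$. The exact values from Eq.~(\ref{e:sum}) are $0$ and $3N=3.39$.

\begin{table}[h]
\caption{\label{t:G}The mean nucleation history and the response $G$.}
\begin{ruledtabular}
\begin{tabular}{rrrrr}
$t$ & $g$ & $W$ & $\rho$ & $G$\\ \hline
2 & 3.231 & 21.25 & 0.033 & 1.00\\
1 & 1.078 & 7.678 & 0.257 & 0.99\\
0 & $-0.107$ & 3.213 & 0.389 & 0.91\\
$-1$ & $-0.648$ & 1.768 & 0.257 & 0.45\\
$-2$ & $-0.867$ & 1.275 & 0.118 & $-0.99$\\
$-3$ & $-0.951$ & 1.100 & 0.0474 & $-4.14$\\
$-4$ & $-0.982$ & 1.037 & 0.0180 & $-9.62$\\
$-5$ & $-0.993$ & 1.013 & 0.00669 & $-17.9$\\
$-6$ & $-0.998$ & 1.005 & 0.00247 & $-29.2$\\
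$-7$ & $-0.999$ & 1.002 & 0.00091 & $-43.7$
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
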